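\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator*{\CT}{CT}

\begin{document}

\title{A short proof of Zhou's $q$-Dyson recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By deleting letters from an alphabet one at a time, we obtain a
congruence for complete symmetric functions modulo powers of the
variables. Comparing one coefficient in this congruence gives Zhou's
recursion for Kadell's generalization of the $q$-Dyson constant term.
The proof takes place in a polynomial ring and uses neither a partial
fraction expansion nor a $q$-summation.
\end{abstract}

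\maketitle

\section{Introduction}

In 1962 Dyson \cite{dyson} predicted that the constant term of
$\prod_{i\neq j}(1-x_i/x_j)^{a_i}$ is a multinomial coefficient.
Gunson \cite{gunson} and Wilson \cite{wilson} confirmed this in the
same year, and Good \cite{good} later found a very short inductive
argument. For a sequence $a=(a_0,\dots,a_n)$ of non-negative integers
with sum $|a|$, put
\[
\Delta_a:=\prod_{0\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j},
\]
where $(z)_k:=(1-z)(1-qz)\cdots(1-q^{k-1}z)$, and let $\CT_x$ stand for
the constant term in $x_0,\dots,x_n$. The $q$-analogue
\begin{equation}\label{q-Dyson}
\CT_x\Delta_a=\frac{(q)_{|a|}}{(q)_{a_0}\cdots(q)_{a_n}}
\end{equation}
was proposed by Andrews \cite{andrews} and established by Zeilberger and
Bressoud \cite{ZB}. Shorter proofs are due to Gessel and Xin \cite{GX},
K\'arolyi and Nagy \cite{KN}, and Cai \cite{cai}.

When the $a_i$ are equal, \eqref{q-Dyson} amounts to a norm evaluation
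for Macdonald polynomials \cite[Section VI.9]{Mac95}. The search for an
orthogonality relation with unequal $a_i$ led Kadell \cite{kadell} to
insert a complete symmetric function of the alphabet
\[
x^{(a)}:=\{q^sx_i : 0\leq i\leq n,\ 0\leq s<a_i\}.
\]
For $v\in\mathbb{Z}^{n+1}$ and a partition $\lambda$, the resulting
constant term is
\[
D_{v,\lambda}(a):=\CT_x\, x^{-v}\,h_{\lambda}\big(x^{(a)}\big)\,\Delta_a.
\]
Kadell conjectured its value when $\lambda$ has one part and $v$ is a
composition. K\'arolyi, Lascoux and Warnaar \cite{KLW} settled the
conjecture, and Cai \cite{cai} gave another proof.

Write $v^+$ for the decreasing rearrangement of $v$, and $v^{(k)}$ for
$v$ with the entry $v_k$ deleted. The subject of this paper is the
following theorem of Zhou \cite[Theorem 1.3]{Zhou1}.

\begin{theorem}\label{thm-1}
Let $a=(a_0,\dots,a_n)$ and $v=(v_0,\dots,v_n)$ be compositions, and
suppose that $v_k>v_i$ for all $i\neq k$. Then
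\begin{equation}\label{e-main}
D_{v,v^+}(a)=q^{a_{k+1}+\cdots+a_n}\qbinom{v_k+|a|-1}{a_k-1}
D_{v^{(k)},(v^{(k)})^+}\big(a^{(k)}\big).
\end{equation}
\end{theorem}

Two proofs of Theorem~\ref{thm-1} are known to us. The original one
\cite{Zhou1} regards $D_{v,v^+}(a)$ as a polynomial in $q^{a_k}$. It
locates the roots by means of iterated Laurent series, tournaments and
plethystic substitutions, and obtains one further value from an
orthogonality theorem of Cai.

The second proof, also by Zhou \cite[Sections 3 and 4]{Zhou2}, is much
shorter and is the work closest to ours; it has recently been extended by
Huang, Jiang and Zhou \cite{HJZ}. It rests on Cai's splitting formula
\cite[Proposition 4.2]{cai}. One forms a generating function in auxiliary
variables and expands it into $|a|$ partial fractions. Each numerator is
then computed, using two transformations of $q$-shifted factorials, in
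order to see that it is a power series in one of the $x_i$. Finally the
$a_k$ terms that survive are added up by the $q$-binomial theorem.

Our proof does without the expansion, the numerators and the summation.
We show that, after multiplication by a polynomial $F$, a suitably
normalized $h_r$ becomes \emph{additive} over the geometric progressions
that make up $x^{(a)}$, modulo powers of the variables
(Lemma~\ref{lem-add}). All that is asked of $F$ is that it vanish
whenever two of the progressions meet. This hypothesis is weak enough to
be carried through an induction which deletes one letter and cancels one
linear factor of $F$. The $q$-binomial coefficient in \eqref{e-main} then
appears as a single term, the value of a complete symmetric function on
one progression.

Some of the ingredients are borrowed. The vanishing of the Dyson and
$q$-Dyson products on overlapping progressions was exploited by Karasev
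and Petrov \cite{KP} and by K\'arolyi and Nagy \cite{KN}. The two-term
relation that drives our induction is the classical recurrence for divided
differences. The last step, in which a high power of $x_k$ allows one to
set $x_k=0$ in the remaining factors, is taken from \cite{cai,Zhou2}.
What we add is Lemma~\ref{lem-add} and its inductive proof.

Section~\ref{sec-notation} fixes notation, Section~\ref{sec-cong}
contains the congruence, and Section~\ref{sec-proof} derives
Theorem~\ref{thm-1} from it. No result from the literature is assumed.

\section{Basic notation}\label{sec-notation}

Throughout, $q$ is an indeterminate and $K:=\mathbb{Q}(q)$. A composition
is a finite sequence of non-negative integers, and a partition
$\lambda=(\lambda_0,\lambda_1,\dots)$ is a weakly decreasing one, trailing
zeros being ignored. We write $x^v:=x_0^{v_0}\cdots x_n^{v_n}$. The
product $\Delta_{a^{(k)}}$ is taken in the variables $x_i$ with $i\neq k$,
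in their natural order. Empty products are equal to $1$.

For integers $j\geq k\geq 0$ we set
\[
\qbinom{j}{k}:=\frac{(q^{j-k+1})_k}{(q)_k}
\qquad\text{and}\qquad \qbinom{j}{-1}:=0.
\]
The symbol $\qbinom{-1}{-1}$ occurs in \eqref{e-main} only when $n=0$ and
$v=a=(0)$. We read it as $1$, so that \eqref{e-main} says $1=1$ in that
case.

The complete symmetric functions of a finite set $Z$ are given by
\begin{equation}\label{e-gf}
\sum_{r\in\mathbb{Z}}h_r(Z)\,u^r=\prod_{z\in Z}\frac{1}{1-uz},
\end{equation}
and $h_\lambda:=h_{\lambda_0}h_{\lambda_1}\cdots$. In particular
$h_r(Z)=0$ for $r<0$, and $h_r(\emptyset)=0$ for $r>0$. We abbreviate
$Z\setminus\{z\}$ to $Z\setminus z$.

\section{A congruence for complete symmetric functions}\label{sec-cong}

Deleting $z$ from $Z$ multiplies \eqref{e-gf} by $1-uz$. Hence, for
distinct $y,z\in Z$,
\begin{equation}\label{e-two}
(z-y)\,h_r(Z)=h_{r+1}(Z\setminus y)-h_{r+1}(Z\setminus z).
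\end{equation}
For $Z=\{1,q,\dots,q^{b-1}\}$ with $b\geq2$, $y=1$ and $z=q^{b-1}$, this
reads
\[
(1-q^{b-1})\,h_r(1,\dots,q^{b-1})=(1-q^{r+1})\,h_{r+1}(1,\dots,q^{b-2}).
\]
Iterating gives the familiar evaluation
\begin{equation}\label{e-spec}
h_r(1,q,\dots,q^{b-1})=\qbinom{r+b-1}{b-1}\qquad(r,b\geq0),
\end{equation}
the cases $b=0$ and $b=1$ being immediate.

From now on a \emph{letter of colour $i$} is a monomial $q^sx_i$ with
$s\in\mathbb{Z}$, and an \emph{alphabet} $Z$ is a finite set of letters.
We write $Z_i$ for the set of letters of colour $i$ in $Z$. A polynomial
$F\in K[x_0,\dots,x_n]$ \emph{separates} $Z$ if it is divisible by $z-y$
for any two letters $y,z\in Z$ of different colours.

Fix a positive integer $m$ and define
\[
\pi(Z):=\prod_{z\in Z}(-z),\qquad \phi(Z):=\pi(Z)\,h_{m-|Z|}(Z).
\]
Then $\phi(\emptyset)=0$, and by homogeneity $\phi(Z_i)$ is a scalar
multiple of $x_i^m$. Multiplying \eqref{e-two} by $\pi(Z)$, with
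$r=m-|Z|$, we get\footnote{This is the Aitken--Neville recursion:
$-\phi(Z)$ is the value at $u=0$ of the polynomial interpolating $u^m$ on
$Z$. We do not need this interpretation.}
\begin{equation}\label{e-phi}
(z-y)\,\phi(Z)=z\,\phi(Z\setminus z)-y\,\phi(Z\setminus y).
\end{equation}

\begin{lem}\label{lem-add}
If $F$ separates $Z$, then in $K[x_0,\dots,x_n]$
\begin{equation}\label{e-add}
F\,\phi(Z)\equiv F\sum_{i=0}^n\phi(Z_i)
\pmod{x_0^{m+1},\dots,x_n^{m+1}}.
\end{equation}
\end{lem}

\begin{proof}
Put $\psi(Z):=\sum_i\phi(Z_i)$. For every $z\in Z$ we have
\begin{equation}\label{e-psi}
z\,\psi(Z\setminus z)\equiv z\,\psi(Z).
\end{equation}
Indeed, if $z$ has colour $i$, then deleting it alters only the $i$th
summand of $\psi$, and $z$ times that summand is a multiple of
$x_i^{m+1}$ both before and after the deletion.

We use induction on $|Z|$. If at most one colour occurs in $Z$, then
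$\phi(Z)=\psi(Z)$. Otherwise take two colours $i\neq j$ that occur, and
choose $z=q^sx_i$ and $y=q^tx_j$ in $Z$ with $s$ as large and $t$ as small
as possible. No other pair of letters of these two colours has exponents
with difference $s-t$. So no other pair of letters in $Z$ has a difference
proportional to $z-y$. Since linear forms are prime, the polynomial
$G:=F/(z-y)$ separates both $Z\setminus z$ and $Z\setminus y$. By
\eqref{e-phi}, the induction hypothesis and \eqref{e-psi}, in this order,
\begin{align*}
F\,\phi(Z)&=z\,G\,\phi(Z\setminus z)-y\,G\,\phi(Z\setminus y)\\
&\equiv z\,G\,\psi(Z\setminus z)-y\,G\,\psi(Z\setminus y)
\equiv(z-y)\,G\,\psi(Z)=F\,\psi(Z).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-proof}

\subsection{A more general recursion}

It costs nothing to let the maximum of $v$ be repeated, so we prove the
following statement. It is not new: it was obtained from the splitting
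formula in \cite{cai}, \cite[Lemma 4.2]{Zhou2} and \cite[Lemma 4.2]{HJZ},
in increasing generality.

\begin{theorem}\label{thm-2}
Let $a$ be a composition, $\lambda$ a partition and $r:=\lambda_0$, with
$r+|a|>0$. If $v\in\mathbb{Z}^{n+1}$ satisfies $v_i\leq r$ for all $i$,
then
\begin{equation}\label{e-general}
D_{v,\lambda}(a)=\sum_{k:\,v_k=r}q^{a_{k+1}+\cdots+a_n}
\qbinom{r+|a|-1}{a_k-1}D_{v^{(k)},\lambda^{(0)}}\big(a^{(k)}\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The case $v_k+|a|=0$ is the trivial one noted in
Section~\ref{sec-notation}. Otherwise take $\lambda=v^+$ in
\eqref{e-general}. Then $r=v_k$, the sum has one term, and
$\lambda^{(0)}=(v^{(k)})^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-2}}

Put $N:=|a|$, $m:=N+r$, $Z:=x^{(a)}$ and $\mu:=\lambda^{(0)}$. Clearing
the denominators of $\Delta_a$ gives the polynomial
\begin{equation}\label{e-P}
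P:=\Delta_a\prod_{i=0}^nx_i^{N-a_i}
=\prod_{0\leq i<j\leq n}\bigg(\prod_{s=0}^{a_i-1}(x_j-q^sx_i)
\prod_{t=1}^{a_j}(x_i-q^tx_j)\bigg).
\end{equation}
It separates $Z$. Indeed, for $i<j$, $0\leq s<a_i$ and $0\leq t<a_j$, the
difference $q^sx_i-q^tx_j$ is proportional to the factor
$x_j-q^{s-t}x_i$ if $s\geq t$, and to the factor $x_i-q^{t-s}x_j$ if
$s<t$. Thus Lemma~\ref{lem-add} applies to $F:=h_\mu(Z)P$.

We compare the coefficients of $x^v(x_0\cdots x_n)^N$ in \eqref{e-add}.
No exponent in this monomial exceeds $m$, so the two coefficients are
equal. Moreover, $\phi(Z_k)$ is a scalar multiple of $x_k^m$. Hence
$F\phi(Z_k)$ contributes only if $v_k=r$, and in that case we may set
$x_k=0$ in $F$. Therefore
\begin{equation}\label{e-compare}
F\,\phi(Z)\quad\text{and}\quad\sum_{k:\,v_k=r}\phi(Z_k)\,F|_{x_k=0}
\end{equation}
have the same coefficient of $x^v(x_0\cdots x_n)^N$.

Both expressions are read off from the definitions. Let
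$M:=\prod_{i=0}^n\pi(Z_i)\,x_i^{N-a_i}$, which is a non-zero scalar
multiple of $(x_0\cdots x_n)^N$. Since $m-|Z|=r$,
\begin{equation}\label{e-left}
F\,\phi(Z)=M\,h_\lambda(Z)\,\Delta_a.
\end{equation}
At $x_k=0$, the factor of \eqref{e-P} belonging to the pair $\{i,k\}$
becomes $\pi(Z_i)x_i^{a_k}$ if $i<k$, and $q^{a_i}\pi(Z_i)x_i^{a_k}$ if
$i>k$. The pairs not containing $k$ give
$\Delta_{a^{(k)}}\prod_{i\neq k}x_i^{N-a_k-a_i}$. Also, by \eqref{e-spec},
\[
\phi(Z_k)=\pi(Z_k)\,x_k^{N-a_k+r}\qbinom{r+N-1}{a_k-1}.
\]
Multiplying these together,
\begin{equation}\label{e-right}
\phi(Z_k)\,F|_{x_k=0}=M\,q^{a_{k+1}+\cdots+a_n}\qbinom{r+N-1}{a_k-1}\,
x_k^r\,h_\mu(Z\setminus Z_k)\,\Delta_{a^{(k)}}.
\end{equation}
Substitute \eqref{e-left} and \eqref{e-right} into \eqref{e-compare} and
divide by $M$. The equality of the coefficients of $x^v$ is
\eqref{e-general}.\qed

\subsection{Consequences}

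The $q$-Dyson identity, which was not used above, follows from the case
$v=\lambda=0$ of Theorem~\ref{thm-2} by the telescoping argument of
\cite{cai}. It is clear for $|a|=0$. For $|a|>0$, induction on the number
of variables turns the $k$th term of \eqref{e-general} into the right-hand
side of \eqref{q-Dyson} multiplied by
\[
q^{a_{k+1}+\cdots+a_n}\,\frac{1-q^{a_k}}{1-q^{|a|}},
\]
and these multipliers add up to $1$.

If the positive entries of $v$ are distinct, repeated use of
\eqref{e-main} followed by \eqref{q-Dyson} now gives the product formula
for $D_{v,v^+}(a)$ in \cite[Corollary 1.4]{Zhou1}. This includes the
non-zero case of Kadell's conjecture. In the vanishing case,
$\lambda=(r)$ and every $v_i$ is less than $r$, so the sum in
\eqref{e-general} is empty.

\end{document}
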